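\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\br}{\bm{\rho}}
\newcommand{\tcomm}{\tau_{\mathrm{comm}}}
\newcommand{\tconf}{\tau_{\mathrm{conf}}}
\allowdisplaybreaks

\begin{document}
\title{Posterior Matching over Binary-Input Symmetric Channels: A Short Proof with No Recovery Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yavas's non-asymptotic achievability bound for variable-length feedback (VLF) codes over binary-input memoryless symmetric (BMS) channels. That bound concerns posterior matching with small-enough-difference (SED) partitions, and it is a sum of communication, confirmation, and recovery terms. Our proof tracks one bounded potential, the entropy of the posterior corrected by its collision probability. Until some message holds half of the posterior mass, the growth of the collision probability pays for the information lost to unbalanced partitions. Communication and recovery are then bounded together by a telescoping sum, with no surrogate submartingale and no ruin analysis. Under the same hypotheses and for the same codes, the resulting bound is stronger: the recovery term can be deleted.
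\end{abstract}

\section{Introduction}
Although feedback leaves the capacity $C$ of a memoryless channel unchanged, it lets a code adapt its length to the noise. Burnashev \cite{burnashev} shows that, to first order, sending one of $M$ messages over a discrete channel with vanishing error probability $\epsilon$ takes $\frac{\log M}{C}+\frac{\log(1/\epsilon)}{C_1}$ channel uses on average. Here $C_1$ is the largest divergence between two conditional output laws. Polyanskiy \emph{et al.} \cite{ppv} study VLF codes at fixed $\epsilon$, and Yavas \cite{converse} settles the second-order term in that regime.

For symmetric binary-input channels, Naghshvar \emph{et al.} \cite{naghshvar,ejs} attain Burnashev's performance with the SED rule. The encoder repeatedly splits the messages into two bins of nearly equal posterior mass and names the bin of the true message. Yang \emph{et al.} \cite{yang} sharpen the analysis for the binary symmetric channel (BSC) by means of a surrogate submartingale, and Antonini \emph{et al.} \cite{antonini} improve it further under a relaxed partition rule. These analyses assume a bounded log-likelihood ratio (LLR).

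Yavas \cite[Th.~1]{yavas} removes that assumption for BMS channels. The proof, which is the only one we know, follows the log-odds of the true message. It constructs a surrogate submartingale for the first climb to zero. It then bounds the number and the depth of later falls below zero, using Spitzer's identity, Lundberg's inequality, a Bhattacharyya estimate, and exponential tilting. Altogether it takes four supporting theorems, seven lemmas, and six appendices.

Much of this work is needed because the log-odds can fall arbitrarily far in one step. We measure progress by a bounded function of the whole posterior, so the falls never have to be examined.

\subsection{Main Contributions}
\begin{enumerate}
\item \emph{A short proof.} One elementary inequality about a single channel use (Lemma~\ref{lem:drift}) replaces both the communication analysis and the recovery analysis of \cite{yavas}. Beyond textbook facts, we import only the overshoot inequalities of Lorden and Mogul'skii. Their constants appear in the statement of \cite[Th.~1]{yavas}, and that paper cites them too.
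\item \emph{A stronger bound.} The recovery term disappears, and neither of the other two terms increases (Theorem~\ref{thm:main}).
\end{enumerate}

\subsection{Paper Organization}
Sections~\ref{sec:notation} and~\ref{sec:problem} describe the channel and the code. Section~\ref{sec:main} states the bound and deduces \cite[Th.~1]{yavas} from it. The proof is in Section~\ref{sec:analysis}, and Section~\ref{sec:ext} records two extensions.

\section{Notation and Definitions}\label{sec:notation}
Logarithms are natural, $[M]\triangleq\{1,\dots,M\}$, and $a^+\triangleq\max\{a,0\}$. A probability vector $\br$ has entropy $H(\br)$ and \emph{collision probability} $\|\br\|^2\triangleq\sum_m\rho_m^2$.

\begin{definition}[BMS channel]
A memoryless channel with inputs $x=\pm1$ and output laws $P_+,P_-$ is BMS if a measurable involution of the output alphabet exchanges $P_+$ and $P_-$.
\end{definition}

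Put $P_Y\triangleq\frac12(P_++P_-)$, and define the function $\theta$, with values in $[-1,1]$, by
\begin{align}
\frac{dP_x}{dP_Y}=1+x\theta,\qquad x=\pm1 .
\end{align}
The involution preserves $P_Y$ and changes the sign of $\theta$. Hence the odd moments of $\theta$ under $P_Y$ vanish, and the law of $x\theta$ under $P_x$ does not depend on $x$. The LLR is $\Lambda\triangleq\log\frac{1+\theta(Y)}{1-\theta(Y)}$ with $Y\sim P_+$, and
\begin{align}
C=D(P_+\|P_Y)=D(P_-\|P_Y),\qquad C_1=D(P_+\|P_-)=\E{\Lambda}.
\end{align}
We assume throughout that $C>0$ and $C_1<\infty$. Then $C_1>0$, and $|\theta|<1$ almost surely. The overshoot parameter of \cite{yavas} is
\begin{align}
\eta\triangleq\min\left\{\frac{\E{(\Lambda^+)^2}}{\E{\Lambda}},\ \frac{3\,\E{|\Lambda|^3}}{\E{\Lambda^2}},\ \sup_{a\ge0}\E{\Lambda-a\mid\Lambda\ge a}\right\}.\label{eq:eta}
\end{align}
A ratio with an infinite numerator is read as $\infty$, and the supremum is over those $a$ with $\Prob{\Lambda\ge a}>0$.

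\section{Problem Formulation and Preliminaries}\label{sec:problem}
\begin{definition}[VLF code \cite{ppv,yavas}]
The message $W$ is uniform on $[M]$, and both terminals know an independent random variable $V$ that takes at most two values. The input $X_t$ is a function of $(V,W,Y^{t-1})$. At a stopping time $\tau\ge0$ of the filtration $\sigma(V,Y^t)$, the decoder outputs a function $\hat W$ of $(V,Y^\tau)$. We write $N^*(M,\epsilon)$ for the infimum of $\E{\tau}$ over such codes with $\mathbb P[\hat W\ne W]\le\epsilon$.
\end{definition}

A single message needs no transmission, so we take $M\ge2$.

\subsection{The SED Scheme}
Let $\br$ be a probability vector on $[M]$ with positive entries. A labeling $x\in\{\pm1\}^M$ divides the messages into two bins of masses $\frac{1\pm\Delta}{2}$, where $\Delta\triangleq\sum_m\rho_mx_m$. The SED condition of \cite{yang}, which is the one used in \cite{yavas}, can be written as
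\begin{align}
x_m\Delta\le\rho_m\qquad\text{for all }m\in[M].\label{eq:sed}
\end{align}
In words, each message in the heavier bin has mass at least $|\Delta|$. A labeling that minimizes $|\Delta|$ satisfies \eqref{eq:sed}, since flipping a violating label would decrease $|\Delta|$.

Let $\rho_m(t)\triangleq\Prob{W=m\mid Y^t}$. These posteriors are almost surely positive because $|\theta|<1$. At time $t+1$, an \emph{SED scheme} uses $Y^t$ to choose any labeling that satisfies \eqref{eq:sed} for $\br(t)$, and it sends $X_{t+1}=x_W$. Given a target $\epsilon\in(0,\frac12)$, it stops at
\begin{align}
\tau\triangleq\inf\Big\{t\ge0\colon\max_m\rho_m(t)\ge1-\epsilon\Big\}\label{eq:tau}
\end{align}
and outputs the most likely message.

\section{Main Result}\label{sec:main}
\begin{theorem}[Achievability with no recovery term]\label{thm:main}
Consider a BMS channel with $C>0$, $C_1<\infty$, and $\eta<\infty$. For $M\ge2$ and $\epsilon\in(0,\frac12)$, let
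\begin{align}
N_1(M,\epsilon)\triangleq\frac{\log M+c_M}{C}+\frac{\log\frac{1-\epsilon}{\epsilon}+\eta}{C_1},\qquad c_M\triangleq\frac9{16}\left(1-\frac2M\right).\label{eq:N1}
\end{align}
Every SED scheme with target $\epsilon$ has error probability at most $\epsilon$ and satisfies $\E{\tau}\le N_1(M,\epsilon)$. Moreover, for every $\epsilon_0\in[0,\epsilon)$,
\begin{align}
N^*(M,\epsilon)\le(1-\epsilon_0)\,N_1\!\left(M,\frac{\epsilon-\epsilon_0}{1-\epsilon_0}\right).\label{eq:ach}
\end{align}
\end{theorem}

The theorem in \cite{yavas} involves three more parameters:
\begin{align*}
\chi&\triangleq1-\sqrt{1-Z},\quad\text{where }Z\triangleq\int\sqrt{1-\theta^2}\,dP_Y\in(0,1),\\
\eta_0^-&\triangleq\sup_{a\ge0}\E{-(\Lambda+a)\mid\Lambda<-a},\\
\alpha(\epsilon)&\triangleq\max\left\{\frac{\chi}{1-\sqrt{\epsilon/(1-\epsilon)}},\ \sqrt{\frac{\epsilon}{1-\epsilon}}\right\}.
\end{align*}
We use only that they are non-negative and that $0<\chi<1$.

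\begin{corollary}[{Yavas \cite[Th.~1]{yavas}}]\label{cor:yavas}
Theorem~\ref{thm:main} holds with $N_1$ replaced by
\begin{align}
N_0(M,\epsilon)\triangleq\frac{\log(M-1)+\log2}{C}+\frac{\log\frac{1-\epsilon}{\epsilon}+\eta}{C_1}+\frac{\min\{\alpha(\epsilon)\eta,\ \chi\eta_0^-\}+\chi\log2}{(1-\chi)\,C}.\label{eq:N0}
\end{align}
\end{corollary}
\begin{IEEEproof}
Put $s=1-\frac2M\in[0,1)$. By concavity of the logarithm, $c_M\le s\log2\le\log(1+s)$, so $\log M+c_M\le\log(2M-2)$. The last term of \eqref{eq:N0} is positive. Hence $N_1<N_0$.
\end{IEEEproof}

\subsection{Comparison with the Literature}
The last term of \eqref{eq:N0} is the recovery term. For the binary-input Gaussian channel with unit noise variance, it amounts to about $3.1$ channel uses.

Several ideas in our proof have precedents. Burnashev \cite{burnashev} uses the drift of the posterior entropy in his converse, and the converse in \cite{converse} pairs it with a R\'enyi entropy. Drifts averaged over the messages are used for achievability in \cite{ejs,antonini}, and \cite{antonini} also treats all the time that the true message spends below posterior $\frac12$ as one quantity. Summing the entropy lost at unbalanced splits is a classical method for noiseless weight-balanced trees \cite{horibe}. Our confirmation argument (Lemma~\ref{lem:conf}) is a compact form of the coupling in \cite[Lemma~3]{yavas}, and stopping at time zero comes from \cite{ppv}. The step we believe to be new is charging the imbalance loss to the collision probability (Lemma~\ref{lem:drift}).

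\section{Analysis of the SED Scheme}\label{sec:analysis}
Fix an SED scheme with target $\epsilon$, and put $A\triangleq\log\frac{1-\epsilon}{\epsilon}>0$. For the analysis, we let the encoder continue forever after time $\tau$. Define
\begin{align}
\tcomm\triangleq\left|\left\{t\ge0\colon\rho_W(t)<\tfrac12\right\}\right|,\qquad
\tconf\triangleq\left|\left\{0\le t<\tau\colon\rho_W(t)\ge\tfrac12\right\}\right|.
\end{align}
Then
\begin{align}
\tau\le\tcomm+\tconf.\label{eq:split}
\end{align}
The count $\tcomm$ includes all of the periods that \cite{yavas} calls recovery.

\subsection{A Supporting Result on First-Passage Times}
\begin{lemma}[Classical first-passage bound]\label{lem:passage}
Let $S_n$ be a random walk with $S_0=0$ and i.i.d.\ steps distributed as $\Lambda$, and let $\nu\triangleq\inf\{n\colon S_n\ge A\}$. Then $\E{\nu}\le(A+\eta)/C_1$.
\end{lemma}
\begin{IEEEproof}
The steps have finite positive mean, so $\E{\nu}<\infty$, and Wald's identity gives $C_1\E{\nu}=A+\E{S_\nu-A}$. For any i.i.d.\ steps $X$ with positive mean, the expected overshoot of a positive level is at most $\E{(X^+)^2}/\E{X}$ by Lorden \cite[Th.~1]{lorden}, and at most $3\E{|X|^3}/\E{X^2}$ by Mogul'skii \cite{mogulskii}. This covers the first two entries of \eqref{eq:eta}. For the third, condition on $\nu=n$ and on $S_1,\dots,S_{n-1}$. The overshoot then has mean $\E{\Lambda-a\mid\Lambda\ge a}$ with $a=A-S_{n-1}>0$.
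\end{IEEEproof}

\subsection{Bound on the Communication Phase}
Our potential is
\begin{align}
F(\br)\triangleq H(\br)+c_M\left(1-\|\br\|^2\right),\qquad 0\le F\le\log M+c_M.\label{eq:F}
\end{align}

\begin{lemma}[One-step decrease]\label{lem:drift}
Let $\br$ have positive entries, and let $x$ satisfy \eqref{eq:sed}. Draw $W\sim\br$ and $Y\sim P_{x_W}$, and let $\br'$ be the posterior of $W$ given $Y$. Then
\begin{align}
F(\br)-\E{F(\br')}\ge C\,\Prob{\rho_W<\tfrac12}.\label{eq:drift}
\end{align}
\end{lemma}
\begin{IEEEproof}
By symmetry we may assume $\Delta\ge0$. By \eqref{eq:sed}, $\Delta<1$.

\emph{Step 1 (exact decrease).} The law $Q$ of $Y$ has density $1+\Delta\theta$ with respect to $P_Y$. Put $L\triangleq D(Q\|P_Y)$. The expected decrease of the entropy is
\begin{align}
I(W;Y)=\sum_m\rho_mD(P_{x_m}\|P_Y)-D(Q\|P_Y)=C-L.
\end{align}
Bayes' rule gives
\begin{align}
\rho_m'-\rho_m=\rho_m\frac{1+x_m\theta(Y)}{1+\Delta\theta(Y)}-\rho_m=\rho_m(x_m-\Delta)\,\frac{\theta(Y)}{1+\Delta\theta(Y)}.
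\end{align}
Since $\E{\br'}=\br$, the expected increase of the collision probability is $\E{\|\br'-\br\|^2}=GJ$, where
\begin{align}
G\triangleq\sum_m\rho_m^2(x_m-\Delta)^2,\qquad J\triangleq\int\frac{\theta^2}{1+\Delta\theta}\,dP_Y.
\end{align}
Therefore
\begin{align}
F(\br)-\E{F(\br')}=C-L+c_MGJ.\label{eq:exact}
\end{align}

\emph{Step 2 (two bounds on the loss).} Let $\mu_j\triangleq\int\theta^{2j}\,dP_Y$. The series $(1+u)\log(1+u)=u+\sum_{n\ge2}\frac{(-u)^n}{n(n-1)}$ converges uniformly on $[-1,1]$. Integrate it with $u=\theta$ and with $u=\Delta\theta$, and expand $J$ as a geometric series. The odd moments of $\theta$ vanish, so
\begin{align}
C=\sum_{j\ge1}\frac{\mu_j}{2j(2j-1)},\qquad L=\sum_{j\ge1}\frac{\mu_j\Delta^{2j}}{2j(2j-1)},\qquad \Delta^2J=\sum_{j\ge1}\mu_j\Delta^{2j}.
\end{align}
Comparing term by term,
\begin{align}
L\le\Delta^2C\qquad\text{and}\qquad L\le\tfrac12\Delta^2J.\label{eq:loss}
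\end{align}

\emph{Step 3 (paying for the loss).} Let $k$ be the number of messages labeled $+1$. Their total mass is $\frac{1+\Delta}{2}$, so $1\le k<M$.

If $k=1$, that message has mass at least $\frac12$. Hence $\Prob{\rho_W<\frac12}\le\frac{1-\Delta}{2}\le1-\Delta^2$, and \eqref{eq:drift} follows from \eqref{eq:exact} and the first bound in \eqref{eq:loss}.

Suppose that $k\ge2$. Summing \eqref{eq:sed} over these $k$ messages gives $k\Delta\le\frac{1+\Delta}{2}$. Thus $\Delta\le\frac13$ and $k\Delta^2\le\frac29$. The Cauchy--Schwarz inequality in each bin gives
\begin{align}
G\ge\frac{(1-\Delta)^2}{k}\left(\frac{1+\Delta}{2}\right)^2+\frac{(1+\Delta)^2}{M-k}\left(\frac{1-\Delta}{2}\right)^2=\frac{(1-\Delta^2)^2}{4}\cdot\frac{M}{k(M-k)}.\label{eq:cs}
\end{align}
Since $\Delta\le\frac13$ and $M-k\le M-2$,
\begin{align}
c_MG\ge\frac{9(M-2)}{16M}\cdot\frac{16}{81}\cdot\frac{M}{k(M-2)}=\frac1{9k}\ge\frac{\Delta^2}{2}.
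\end{align}
The second bound in \eqref{eq:loss} now yields $c_MGJ\ge L$, so \eqref{eq:exact} is at least $C$.
\end{IEEEproof}

Apply Lemma~\ref{lem:drift} conditionally on $Y^t$, take expectations, and sum over $t<n$. The sum telescopes:
\begin{align}
C\sum_{t<n}\Prob{\rho_W(t)<\tfrac12}\le F(\br(0))-\E{F(\br(n))}\le\log M+c_M.\label{eq:telescope}
\end{align}
Letting $n\to\infty$ gives
\begin{align}
\E{\tcomm}\le\frac{\log M+c_M}{C}.\label{eq:comm}
\end{align}

\subsection{Bound on the Confirmation Phase}
\begin{lemma}[Confirmation phase]\label{lem:conf}
$\E{\tconf}\le(A+\eta)/C_1$.
\end{lemma}
\begin{IEEEproof}
Define
\begin{align}
U(t)\triangleq\log\frac{\rho_W(t)}{1-\rho_W(t)},\qquad\Lambda_t\triangleq\log\frac{1+X_t\theta(Y_t)}{1-X_t\theta(Y_t)},\qquad\mathcal G_t\triangleq\sigma(W,Y^t).
\end{align}
By channel symmetry, $\Lambda_{t+1}$ is independent of $\mathcal G_t$ and distributed as $\Lambda$.

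A message of mass at least $\frac12$ is alone in its bin: a second message $j$ in that bin would give $x_j\Delta\ge2\rho_j$, contrary to \eqref{eq:sed}. So when $U(t)\ge0$, Bayes' rule gives $U(t+1)=U(t)+\Lambda_{t+1}$. It follows that, for every $t$,
\begin{align}
U(t+1)^+\ge U(t)^++1\{U(t)\ge0\}\,\Lambda_{t+1},\label{eq:path}
\end{align}
because the right-hand side is zero when $U(t)<0$.

Let $t_1<t_2<\cdots$ be the times at which $U(t)\ge0$. They are stopping times of $(\mathcal G_t)$, and all are almost surely finite by \eqref{eq:comm}. Thus $\Lambda_{t_i+1}$ is distributed as $\Lambda$ and is independent of $\mathcal G_{t_i}$, which determines $\Lambda_{t_j+1}$ for $j<i$. Hence $S_n\triangleq\sum_{i=1}^n\Lambda_{t_i+1}$ is a random walk as in Lemma~\ref{lem:passage}.

If $n<\tconf$, then $t_{n+1}<\tau$, and summing \eqref{eq:path} over $t<t_{n+1}$ gives $S_n\le U(t_{n+1})<A$. Therefore $\tconf\le\nu$, and Lemma~\ref{lem:passage} completes the proof.
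\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:split}, \eqref{eq:comm}, and Lemma~\ref{lem:conf}, $\E{\tau}\le N_1(M,\epsilon)$. In particular $\tau$ is almost surely finite, and by \eqref{eq:tau} the error probability is $\E{1-\max_m\rho_m(\tau)}\le\epsilon$.

For \eqref{eq:ach}, put $\epsilon'=\frac{\epsilon-\epsilon_0}{1-\epsilon_0}\in(0,\frac12)$, and let $V$ be a bit with $\Prob{V=1}=\epsilon_0$. If $V=1$, guess a message at time zero. Otherwise, run an SED scheme with target $\epsilon'$. The error probability is at most $\epsilon_0+(1-\epsilon_0)\epsilon'=\epsilon$, and the expected decoding time is at most $(1-\epsilon_0)N_1(M,\epsilon')$.\hfill$\square$

\section{Extensions and Discussion}\label{sec:ext}
\paragraph{Non-uniform messages}
The prior enters only through $F(\br(0))$ in \eqref{eq:telescope}. For any prior with positive entries, the same proof gives Theorem~\ref{thm:main} with $H(\br(0))$ in place of $\log M$.

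\paragraph{Relaxed partitions}
The rule of Antonini \emph{et al.} \cite{antonini} isolates any message of mass at least $\frac12$. It requires $\rho_m\ge|\Delta|$ throughout one designated nonempty bin, which may be the lighter one. Theorem~\ref{thm:main} holds for this rule as well.

The only case not covered by \eqref{eq:sed} is that all masses are below $\frac12$, so that $M\ge3$, and the designated bin is the lighter one. If it has $k$ messages, then $k|\Delta|\le\frac{1-|\Delta|}{2}$, whence $|\Delta|\le\frac13$ and $k\Delta^2\le\frac19$. The bound \eqref{eq:cs} is symmetric in the two bin sizes, and $M-k\le2(M-2)$. Thus $c_MG\ge\frac1{18k}\ge\frac{\Delta^2}{2}$, as Step~3 requires. The encoder of \cite[Sec.~VI]{yavas} first forms such a relaxed partition and then repairs it to meet \eqref{eq:sed}. The bound on $\E{\tau}$ therefore holds without the repair stage.

\paragraph{Role of averaging}
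Like the statement of \cite[Th.~1]{yavas}, our theorem concerns the decoding time averaged over the message. This averaging is what makes the entropy identity in Step~1 available. The argument in \cite{yavas} passes through a bound on $\E{\tau\mid W=m}$ for each $m$, and we do not claim that the recovery term can be removed from that intermediate bound.

\end{document}
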